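\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem*{principle}{Connectedness Principle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
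\numberwithin{equation}{section}

\begin{document}

\title[The connectedness principle via Nadel vanishing]
{On the connectedness principle for generalized pairs via Nadel vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-klt locus, generalized pairs, Nadel vanishing.}

\begin{abstract}
Let $(X,B,\bM)$ be a generalized pair of Calabi--Yau type over a base $S$.
By a theorem of Filipazzi--Svaldi and of Birkar, its non-klt locus meets a connected fiber of $X\to S$ in at most two connected components, and two components occur only when the pair is, \'etale locally on $S$, birational to a standard $\pp^1$-link.
We give a short proof that runs no minimal model program and uses no canonical bundle formula.
The $\pp^1$-fibration is defined by a linear system on a log resolution, whose sections are produced by Nadel vanishing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
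\tableofcontents

\section{Introduction}

The non-klt locus of a pair $(X,B)$ is the closed set cut out by its multiplier ideal.
Vanishing theorems allow one to lift sections from this set to $X$, which makes it a basic tool for induction on the dimension.
The same theorems restrict its topology when $-(K_X+B)$ is positive.

\subsection*{Connectedness of the non-klt locus}
The first such restriction was found by Shokurov \cite[5.7]{Sho92} and Koll\'ar \cite[Theorem~17.4]{Kol92}.

\begin{principle}
If $f\colon X\to S$ is a contraction and $-(K_X+B)$ is nef and big over $S$, then the non-empty fibers of $\Nklt(X,B)\to S$ are connected.
\end{principle}

The pair $(\pp^1,\{0\}+\{\infty\})$ shows that bigness is needed.
The main theorem of Filipazzi and Svaldi \cite[Theorem~1.1]{FS23} says that this pair accounts for every failure of connectedness, even for generalized pairs with arbitrary singularities.
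Our purpose is to give a simpler proof of their theorem.
The terminology is recalled in \S\,\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $f\colon X\to S$ be a projective morphism and $(X,B,\bM)/S$ a generalized pair with $K_X+B+\bM_X\sim_{\qq,f}0$.
Suppose that $s\in S$ is a point, not necessarily closed, for which the $k(s)$-scheme $f^{-1}(s)$ is connected and $f^{-1}(s)\cap\Nklt(X,B,\bM)$ is disconnected.
Then this intersection has exactly two connected components.
Furthermore, every dlt model $(\overline X,\overline B,\bM)$ of $(X,B,\bM)$ has the following properties:
\begin{itemize}
\item[(1)] it is generalized plt over a neighborhood of $s$; and
\item[(2)] for some \'etale morphism $(s'\in S')\to(s\in S)$ with $k(s')=k(s)$ and some projective morphism $T'\to S'$, the base change $(\overline X,\overline B,\bM)\times_SS'$ is crepant birational to a standard $\pp^1$-link over $T'$.
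The link may be chosen to be the projection $T'\times\pp^1\to T'$.
\end{itemize}
\end{theorem}

For surfaces, results of this kind are due to Shokurov \cite{Sho92} and Prokhorov \cite[\S\,3.3]{Pro01}.
Ordinary log Calabi--Yau pairs were treated by Fujino \cite{Fuj00} in dimension three and by Koll\'ar and Kov\'acs in general, see \cite{KK10} and \cite[Proposition~4.37]{Kol13}.
Hacon and Han \cite{HH19} allowed $-(K_X+B)$ to be nef, assuming termination of klt flips or $\dim X\le4$.
This assumption was removed independently by Filipazzi and Svaldi \cite{FS23} and by Birkar \cite{Bir24}.
Das \cite{Das26} has recently adapted Birkar's approach to K\"ahler varieties.

The proofs in \cite{HH19,FS23,Bir24,Das26} share one plan.
They pass to a dlt model, run a minimal model program (MMP), follow the non-klt locus through its steps, and analyze the resulting Mori fiber space and its singularities.
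Without termination of flips, one must first show separately that the non-klt locus dominates $S$.
In \cite{FS23} this takes a canonical bundle formula for generalized pairs and several further MMPs.
In \cite{Das26} it takes a limit along a possibly infinite MMP with scaling.

The proof below has none of these steps and no division into cases.
The number of components, the singularities and the $\pp^1$-fibration all come from Proposition~\ref{prop:key}, whose only deep input besides resolution of singularities is Nadel vanishing.
Minimal model theory enters only in matching the wording of (1) and (2): these refer to a dlt model, and we take a small $\qq$-factorialization of the base of the link so that its log canonical divisor is $\rr$-Cartier.

The following pair, taken from \cite[\S\,1]{Bir24}, illustrates the method.

\begin{example}
Let $\ell\subset\pp^2$ be a line, let $\ell_1,\dots,\ell_4$ be distinct lines through a point $x\notin\ell$, and put $B=\ell+\frac12\sum\ell_i$.
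On the blow-up of $x$, the non-klt locus consists of the exceptional curve $P_1$ and the pull-back $P_2$ of $\ell$.
Start from the very ample divisor $H=dP_2-P_1$, where $d\ge2$, and subtract $P_1$ repeatedly.
The first divisor in this sequence that is not big is $d(P_2-P_1)$.
Its sections still restrict onto $H^0(P_2,H|_{P_2})$, and they define the projection from $x$ onto $\ell$.
\end{example}

\subsection*{Strategy of proof}
After an \'etale base change, the non-klt part of the boundary on a log resolution $Y$ is a sum $P_1+P_2$ of two disjoint divisors.
Let us ignore exceptional divisors with negative coefficient.
Nadel vanishing then gives, for every big divisor $L$,
\[
H^0(Y,L)=H^0(Y,L-P_1)+H^0(Y,L-P_2).
\]
Thus a section of a very ample divisor $H$ can be made to vanish to higher and higher order along $P_1$, without changing it on $P_2$, for as long as $H-mP_1$ stays big.
Since the fiber over $s$ is connected, this cannot go on forever.
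At the first $m$ for which $H-mP_1$ is not big, the modified sections define a map that embeds $P_2$ but is not generically finite.
Such a map is a rational retraction of $Y$ onto $P_2$, and adjunction shows that its general fiber is $(\pp^1,\{0\}+\{\infty\})$.
This is the content of \S\,\ref{sec:retraction}.
In \S\,\ref{sec:product} the negativity lemma shows that the generalized pair is birationally a product, and \S\,\ref{sec:proof} deduces Theorem~\ref{thm:main}.

Several ingredients are borrowed.
The displayed identity is the Shokurov--Koll\'ar vanishing argument, twisted by a big divisor.
Lifting sections inductively, with a multiplier ideal built from the previous stage, is an idea of Siu \cite{Siu98}.
The process stops by a lemma of Chevalley \cite{Che43}.
The \'etale base change and the degree count on a general fiber are as in \cite[4.37--4.38]{Kol13}.
For the relation between $\pp^1$-links of ordinary pairs and products, see also \cite[Theorem~1.4]{Mor24}.

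\section{Preliminaries}\label{sec:prelim}

We fix the definitions and list the standard results on which the proof rests.

\subsection{Terminology and conventions}
Varieties are quasi-projective over an algebraically closed field $k$ of characteristic zero.
Boundaries and nef parts may have real coefficients.
We write $D\sim_{\qq,S}0$ if $D$ is $\qq$-linearly equivalent to the pull-back of an $\rr$-Cartier divisor on $S$.
A divisor on a variety $Y$ projective over $S$ is \emph{big over $S$} if it is big on the generic fiber of the morphism from $Y$ to its image.
For $S$ affine, Kodaira's lemma says that such a Cartier divisor is $\qq$-linearly equivalent to the sum of an ample and an effective $\qq$-divisor.
Other notation follows \cite{KM98}.

\subsection{Generalized pairs and dlt models}
A \emph{generalized sub-pair} $(X,B,\bM)/S$ consists of a normal variety $X$ projective over $S$, an $\rr$-divisor $B$, and a b-divisor $\bM$ that descends to a divisor nef over $S$ on some resolution, such that $K_X+B+\bM_X$ is $\rr$-Cartier \cite{BZ16}.
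It is a \emph{generalized pair} if $B\ge0$.
On a log resolution $p\colon Y\to X$ to which $\bM$ descends, define $B_Y$ by
\[
K_Y+B_Y+\bM_Y=p^*(K_X+B+\bM_X).
\]
A \emph{non-klt place} is a prime divisor with coefficient at least $1$ in some such $B_Y$.
The union of their centers is $\Nklt(X,B,\bM)$, and it equals $p(\Supp B_Y^{\ge1})$ for any one $Y$.
The pair is \emph{generalized klt} (resp.\ \emph{generalized log canonical}) if the coefficients of $B_Y$ are $<1$ (resp.\ $\le1$).
Two generalized sub-pairs that are birational over $S$ and have the same nef part are \emph{crepant birational} if they induce the same $B_Y$ on a common resolution.

A generalized log canonical pair is \emph{generalized dlt} if, near the generic point of the center of each non-klt place, $(X,B)$ is log smooth and $\bM$ descends to $X$.
Its non-klt locus is then $\lfloor B\rfloor$.
It is \emph{generalized plt} if, moreover, the components of $\lfloor B\rfloor$ are pairwise disjoint.

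A \emph{dlt model} of a generalized pair $(X,B,\bM)$ is a $\qq$-factorial generalized dlt pair $(\overline X,\overline B,\bM)$ with a projective birational morphism $\overline X\to X$ that extracts only non-klt places.
Here $\overline B$ is the reduced exceptional divisor plus the strict transform of $B$, with coefficients larger than $1$ lowered to $1$.
Such models exist \cite[\S\,2]{Bir24}, as the statement of Theorem~\ref{thm:main} presupposes.

\subsection{Standard $\pp^1$-links}
We use the version of \cite[Definition~4.36]{Kol13} given in \cite{FS23}.

\begin{definition}\label{def:link}
A \emph{standard $\pp^1$-link} over $T$ is a generalized plt pair $(X,D_1+D_2+\Delta,\bM)/S$, where $D_1\neq D_2$ are prime and $\lfloor\Delta\rfloor=0$, together with an $S$-morphism $\pi\colon X\to T$ such that
\begin{itemize}
\item[(a)] all reduced fibers of $\pi$ are isomorphic to $\pp^1$, and each $D_i$ maps isomorphically onto $T$;
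\item[(b)] $K_X+D_1+D_2+\Delta\sim_{\qq,T}0$; and
\item[(c)] $\bM\sim_\qq\pi^*\bN$ for a b-divisor $\bN$ on $T$; that is, $\bM$ and $\bN$ descend to some birational model of $\pi$, and their traces there satisfy this relation.
\end{itemize}
\end{definition}

If $\bM$ has rational coefficients, then (c) forces $\bN$ to be a $\qq$-b-Cartier $\qq$-b-divisor, which is how the condition is worded in \cite{FS23}.

\subsection{Standard results}\label{ssec:tools}
\begin{itemize}
\item[(A)] \emph{Nadel vanishing} (\cite[\S\,9.4]{Laz04}, \cite[\S\,3.4]{Fuj17}).
Let $Y$ be a smooth variety, projective over an affine $S$.
If $\Theta\ge0$ is an $\rr$-divisor, $L$ is Cartier and $L-K_Y-\Theta$ is ample over $S$, then $H^1(Y,\cO_Y(L)\otimes\cJ(\Theta))=0$, where $\cJ(\Theta)$ is the multiplier ideal.

\item[(B)] \emph{Negativity lemma} (\cite[Lemma~3.39]{KM98}).
Let $g$ be a projective birational morphism of normal varieties and $Q$ a $g$-exceptional $\rr$-Cartier divisor.
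If $-Q$ is $g$-nef, then $Q\ge0$.
In particular, $Q=0$ if $Q$ is numerically $g$-trivial.

\item[(C)] \emph{\'Etale localization} (\cite[4.38]{Kol13}).
Let $Z\to S$ be proper and let $C_1,\dots,C_r$ be the connected components of a non-empty fiber $Z_s$.
There is an \'etale morphism $(s'\in S')\to(s\in S)$ with $k(s')=k(s)$ such that $Z\times_SS'$ is a disjoint union of closed subsets $Z_1,\dots,Z_r$ with $(Z_i)_{s'}=C_i$.
Indeed, the Stein factorization splits into local pieces over the henselization of $\cO_{S,s}$.

\item[(D)] \emph{The different} (\cite[\S\,4.1]{Kol13}).
Let $K_X+B$ be $\rr$-Cartier, let $E$ be a component of $B$ of coefficient $1$, and let $T$ be its normalization.
Let $K_W+B_W$ be the pull-back of $K_X+B$ to a log resolution, $E_W$ the strict transform of $E$, and $g\colon E_W\to T$ the induced morphism.
The divisor $\Diff_T(B-E)=g_*((B_W-E_W)|_{E_W})$ is independent of $W$, and
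\[
K_{E_W}+(B_W-E_W)|_{E_W}=g^*(K_T+\Diff_T(B-E)).
\]
It is effective if $B\ge0$, and it equals $(B-E)|_E$ if $X$ and $E$ are smooth.

\item[(E)] \emph{Small $\qq$-factorializations} (\cite[Corollary~1.4.3]{BCHM}).
If $(T,\Delta)$ is a klt pair, there is a small projective birational morphism $T'\to T$ with $T'$ $\qq$-factorial.
\end{itemize}

\section{A retraction onto the non-klt locus}\label{sec:retraction}

This section contains the main argument. It takes place on a log resolution.

\begin{setup}\label{setup}
Let $S$ be an affine scheme of finite type over $k$ and let $s\in S$.
Let $X$ be a normal variety projective over $S$, and $p\colon Y\to X$ a projective resolution.
Let $B_Y$ be an $\rr$-divisor on $Y$ with simple normal crossing support, and write
\[
B_Y=P_1+P_2-F+\Delta,\qquad \Delta=\{B_Y\},
\]
where $P_1,P_2,F$ are effective integral divisors, no two of which share a component.
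We assume that
\begin{itemize}
\item[(i)] $-(K_Y+B_Y)$ is nef over $S$;
\item[(ii)] $F$ is $p$-exceptional; and
\item[(iii)] $P_1$ and $P_2$ are disjoint, while the fiber $Y_s$ is connected and meets both.
\end{itemize}
In this section, bigness and ampleness are meant over $S$.
Put $Y^\circ=Y\setminus\Supp F$ and, for an integral divisor $L$ on $Y$,
\[
\Gamma(L)\coloneqq H^0(Y^\circ,L)=\bigcup_{a\ge0}H^0(Y,L+aF)\subset k(Y).
\]
By (ii) we have $\Gamma(L)\subset H^0(X,\cO_X(p_*L))$, so $\Gamma(L)$ is a finitely generated $\cO(S)$-module.
We call $L$ \emph{$F$-big} if $L+aF$ is big for some $a\ge0$.
\end{setup}

\begin{lemma}\label{lem:split}
If $L$ is $F$-big, then $\Gamma(L)=\Gamma(L-P_1)+\Gamma(L-P_2)$.
\end{lemma}

\begin{proof}
Let $0\ne\sigma\in\Gamma(L)$.
Adding a multiple of $F$ to $L$ changes none of the three modules, so we may assume that $L$ is big and that $G\coloneqq\operatorname{div}(\sigma)+L$ is effective.
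Write $L\sim_\qq A+D$ with $A$ ample and $D\ge0$.
Choose a rational number $0<\epsilon<1$ such that $(Y,\Delta+\epsilon D)$ is klt, and put
\[
\Theta=\Delta+\epsilon D+(1-\epsilon)G,\qquad \cF=\cO_Y(L+F)\otimes\cJ(\Theta).
\]
Since $\cJ(\Theta)\supset\cJ(\Delta+\epsilon D+G)=\cO_Y(-G)$, we have $\sigma\in H^0(Y,\cF)$.
By (i), the divisor
\[
(L+F-P_1-P_2)-K_Y-\Theta\sim_\qq-(K_Y+B_Y)+\epsilon A
\]
is ample, so $H^1(Y,\cF(-P_1-P_2))=0$ by (A).
The sequence
\[
0\to\cF(-P_1-P_2)\to\cF(-P_1)\oplus\cF(-P_2)\to\cF\to0
\]
is exact, because near each point one of the $P_i$ is zero.
Hence $\sigma=\sigma_1+\sigma_2$ with $\sigma_i\in H^0(Y,\cF(-P_i))\subset\Gamma(L-P_i)$.
\end{proof}

The connectedness of $Y_s$ is used only in the next lemma.

\begin{lemma}\label{lem:stop}
If $H$ is very ample, then $\Gamma(H)\neq\Gamma(H-mP_1)+\Gamma(H-P_2)$ for $m\gg0$.
\end{lemma}

\begin{proof}
Let $(R,\fm)$ be the completion of $\cO_{S,s}$, and let $\widehat Y^\circ\subset\widehat Y$ be the base change of $Y^\circ\subset Y$ to $\Spec R$.
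Every closed point of $\widehat Y$ lies on the connected fiber $Y_s$, along which $\widehat Y$ and $Y$ have the same completed local rings.
So $\widehat Y$ is connected and regular, hence integral.
By (iii), each $P_i$ has a generic point lying over $\Spec\cO_{S,s}$, and this point is in $Y^\circ$.
As $R$ is faithfully flat over $\cO_{S,s}$, the preimage of $P_i$ in $\widehat Y^\circ$ is non-empty.

Let $V$, $V_m$ and $V'$ be the finitely generated $R$-modules obtained by tensoring $\Gamma(H)$, $\Gamma(H-mP_1)$ and $\Gamma(H-P_2)$ with $R$.
By flat base change, they are the modules of sections of the corresponding line bundles on $\widehat Y^\circ$.
Thus $V'\subsetneq V$, since $H$ is globally generated.
Also $\bigcap_mV_m=0$: by Krull's intersection theorem, a non-zero section on an integral noetherian scheme cannot vanish to infinite order along a non-empty divisor.

Chevalley's lemma now gives $V_m\subset\fm V$ for $m\gg0$.
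We recall the argument.
For fixed $j$, the images of the $V_m$ in the artinian module $V/\fm^jV$ stabilize to a submodule $U_j$, and the maps $U_{j+1}\to U_j$ are surjective.
An element of $\varprojlim U_j\subset V$ lies in $\bigcap_j(V_m+\fm^jV)=V_m$ for every $m$, so it is zero.
Hence $U_1=0$, as claimed.

By Nakayama's lemma, $V_m+V'\ne V$ for $m\gg0$.
\end{proof}

\begin{proposition}\label{prop:key}
In Setup~\ref{setup}, $P_1$ and $P_2$ are prime divisors of coefficient $1$ in $B_Y$.
Moreover, there are dense open subsets $U\subset P_2$ and $Y_U\subset Y$ and an isomorphism over $S$
\[
(Y_U,B_Y|_{Y_U})\simeq(U\times\pp^1,\ U\times\{0\}+U\times\{\infty\}),
\]
such that $U\subset Y_U$ and each $u\in U$ is sent to $(u,0)$.
\end{proposition}

\begin{proof}
Fix a very ample divisor $H$ and sections $\sigma_0,\dots,\sigma_n\in H^0(Y,H)$ defining a closed embedding $Y\subset\pp^n_S$.

\medskip
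\noindent{\bf Step 1.} \emph{The support $E$ of $P_2$ is irreducible, and there is a rational retraction $\phi\colon Y\dashrightarrow E$.}

Whenever $j\ge0$ and $H-jP_1$ is $F$-big, Lemma~\ref{lem:split} gives
\[
\Gamma(H-jP_1)\subset\Gamma(H-(j+1)P_1)+\Gamma(H-P_2).
\]
So, if $H-jP_1$ is $F$-big for all $0\le j<m$, then
\begin{equation}\label{eq:iterate}
\Gamma(H)=\Gamma(H-mP_1)+\Gamma(H-P_2).
\end{equation}
By Lemma~\ref{lem:stop} there is a least $m\ge1$ for which $H-mP_1$ is not $F$-big, and \eqref{eq:iterate} holds for this $m$.

Choose $\tau_i\in\Gamma(H-mP_1)$ with $\tau_i-\sigma_i\in\Gamma(H-P_2)$.
For $a\gg0$, all the $\tau_i$ are global sections of $L\coloneqq H-mP_1+aF$.
Consider
\[
\phi=[\tau_0:\dots:\tau_n]\colon Y\dashrightarrow\pp^n_S .
\]
Near $E\cap Y^\circ$ we have $L=H$, and $\tau_i$ agrees with $\sigma_i$ on $E\cap Y^\circ$.
So the $\tau_i$ have no common zero on this dense open subset of $E$, and $\phi$ is the identity on it.
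The closure of the image of $\phi$ therefore contains $E$.
This closure is irreducible, and its dimension is less than $\dim Y$ because $L$ is not big.
Hence it equals $E$.

\medskip
\noindent{\bf Step 2.} \emph{The general fiber of $\phi$ is a smooth connected projective curve in $Y^\circ$.}

Let $q\colon W\to Y$ be a resolution of the base ideal of $\tau_0,\dots,\tau_n$ that is an isomorphism outside the base locus.
Then $\psi=\phi\circ q\colon W\to E$ is a projective morphism of relative dimension one, and
\[
q^*L\sim\psi^*(H|_E)+G,
\]
where $G\ge0$ and $\Supp G$ is the preimage of the base locus.

Suppose that a component of $G'\coloneqq G+q^*F$ dominates $E$.
Then $G'$ has positive degree on the generic fiber of $\psi$, so it is $\psi$-big.
As $H|_E$ is ample, $\psi^*(H|_E)+\delta G'$ is big for $0<\delta\ll1$.
Since $G'\ge0$, the divisor $\psi^*(H|_E)+G'\sim q^*(L+F)$ is big too.
This contradicts the choice of $m$.

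Hence there is a dense open subset $U\subset E\cap Y^\circ$ such that $Y_U\coloneqq\psi^{-1}(U)$ is disjoint from $G'$ and smooth over $U$.
The morphism $q$ identifies $Y_U$ with an open subset of $Y^\circ$.
By Step~1, this subset contains $U$ as a section of $Y_U\to U$.
Since $Y_U$ is irreducible, the existence of a section implies that the fibers are connected.

\medskip
\noindent{\bf Step 3.} \emph{Conclusion.}

Let $C$ be a general fiber of $Y_U\to U$.
By Step~2, $L\cdot C=F\cdot C=0$, so $mP_1\cdot C=H\cdot C>0$.
Also $P_2\cdot C>0$, since $C$ meets $U$.
The curve $C$ has trivial normal bundle and maps to a point of $S$, so (i) gives
\[
0\ge(K_Y+B_Y)\cdot C=2g(C)-2+P_1\cdot C+P_2\cdot C+\Delta\cdot C.
\]
The $P_i\cdot C$ are positive integers and $\Delta\cdot C\ge0$.
Therefore
\[
g(C)=0,\qquad P_1\cdot C=P_2\cdot C=1,\qquad\Delta\cdot C=0.
\]
It follows that $P_2=E$ and that $E$ is not a component of $\Delta$, so $E$ has coefficient $1$ in $B_Y$.
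Setup~\ref{setup} is symmetric in $P_1$ and $P_2$, so $P_1$ is also prime of coefficient $1$.
Finally, the generic fiber of $Y_U\to U$ is a smooth curve of genus zero, on which $P_2$ and $P_1$ cut out distinct rational points and $\Delta$ vanishes.
Identifying these points with $0,\infty\in\pp^1$ and shrinking $U$, we obtain the required isomorphism.
\end{proof}

\section{The product structure}\label{sec:product}

We keep Setup~\ref{setup} and put $E=P_2$ and $B_E=(B_Y-E)|_E$.
By Proposition~\ref{prop:key}, $E$ is a smooth variety, and $B_E$ has simple normal crossing support and coefficients $<1$.
Let $\pi\colon E\times\pp^1\to E$ be the projection, with sections $E_0=E\times\{0\}$ and $E_\infty=E\times\{\infty\}$.
Let
\[
Y\xleftarrow{\ q\ }W\xrightarrow{\ \rho\ }E\times\pp^1
\]
be a common log resolution of the birational map given by Proposition~\ref{prop:key}, and put $\psi=\pi\circ\rho$.

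\begin{proposition}\label{prop:product}
Let $M$ be an $\rr$-divisor on $Y$ with $K_Y+B_Y+M\sim_{\qq,S}0$.
Then there is an $\rr$-divisor $N$ on $E$, nef over $S$, such that $K_E+B_E+N\sim_{\qq,S}0$ and
\[
q^*M\sim_\qq\psi^*N,\qquad
q^*(K_Y+B_Y)=\rho^*(K_{E\times\pp^1}+E_0+E_\infty+\pi^*B_E).
\]
\end{proposition}

\begin{proof}
Write $K_W+B_W=q^*(K_Y+B_Y)$.
By Proposition~\ref{prop:key}, $\rho_*B_W=E_0+E_\infty+\pi^*\Theta$ for some $\rr$-divisor $\Theta$ on $E$.
We have $K_{E\times\pp^1}+E_0+E_\infty\sim\pi^*K_E$.
Pushing forward the relation $K_W+B_W+q^*M\sim_{\qq,S}0$ therefore gives an $\rr$-divisor $N$ on $E$ with
\[
\rho_*q^*M\sim_\qq\pi^*N,\qquad K_E+\Theta+N\sim_{\qq,S}0.
\]
By (i), $M$ is nef over $S$.
So, by (B), the $\rho$-exceptional divisor
\begin{equation}\label{eq:Q}
Q\coloneqq\rho^*\rho_*q^*M-q^*M\sim_\qq\psi^*N-q^*M
\end{equation}
is effective. We claim that $Q=0$.

The fibers of $\psi$ are connected.
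If one of them met $\Supp Q$ without lying in it, it would contain a curve on which $Q$ is positive.
This is impossible, since $-Q$ is $\psi$-nef.
Hence $\Supp Q=\psi^{-1}(Z)$ for a closed subset $Z\subset E$.
As $Q$ is $\rho$-exceptional and $\rho(\Supp Q)=Z\times\pp^1$, the set $Z$ has codimension at least two.

Let $E_W\subset W$ be the strict transform of $E$, which is also that of $E_0$.
The morphisms $q$ and $\psi$ restrict to the same birational morphism $g\colon E_W\to E$.
The effective divisor $Q|_{E_W}$ has support $g^{-1}(Z)$, so it is $g$-exceptional.
By \eqref{eq:Q} it is numerically $g$-trivial, so it vanishes by (B).
Thus $Z=\emptyset$ and $Q=0$.

We conclude that $q^*M\sim_\qq\psi^*N$, and in particular that $N$ is nef over $S$.
It also follows that $K_W+B_W$ is numerically $\rho$-trivial, so by (B)
\[
K_W+B_W=\rho^*(K_{E\times\pp^1}+E_0+E_\infty+\pi^*\Theta).
\]
Applying (D) to $q$ and to $\rho$, we get $B_E=g_*((B_W-E_W)|_{E_W})=\Theta$.
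\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y\to X$ be a log resolution to which $\bM$ descends.
For the proof of (1) and (2), we choose it to factor through the given dlt model $\overline X$.

\medskip
\noindent{\bf Step 1.} \emph{There are exactly two connected components.}

Let $r\ge2$ be the number of connected components of $f^{-1}(s)\cap\Nklt(X,B,\bM)$.
Apply (C) to $\Nklt(X,B,\bM)\to S$, and let $X'$, $Y'$, $\overline X'$, $B'$, $\overline B'$ denote the base changes to $S'$.
Then
\[
\Nklt(X',B',\bM)=Z_1\sqcup\dots\sqcup Z_r,
\]
and each $Z_i$ meets the fiber over $s'$.
This fiber is isomorphic to $f^{-1}(s)$, so it lies in one connected component of the normal scheme $X'$.
After removing from $S'$ the images of the other components and shrinking further, we may assume that $X'$ is a variety and that $S'$ is affine.

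Write $\lfloor B_{Y'}\rfloor=P_1+P_2-F$, where $F$ is the negative part, $P_1$ lies over $Z_1$, and $P_2$ lies over $Z_2\sqcup\dots\sqcup Z_r$.
We are in Setup~\ref{setup}.
Indeed, $-(K_{Y'}+B_{Y'})\equiv_{S'}\bM_{Y'}$ is nef over $S'$.
The divisor $F$ is exceptional because $B\ge0$.
The fiber $Y'_{s'}$ meets both $P_i$, and it is connected because $Y'\to X'$ has connected fibers.
By Proposition~\ref{prop:key}, $P_2$ is irreducible.
So is its image $Z_2\sqcup\dots\sqcup Z_r$, and hence $r=2$.

\medskip
\noindent{\bf Step 2.} \emph{Proof of} (1).

By Proposition~\ref{prop:key}, $B_{Y'}^{\ge1}=P_1+P_2$ is a sum of two disjoint smooth prime divisors.
So $(X',B',\bM)$ is generalized log canonical and its only non-klt places are $P_1$ and $P_2$, see \cite[Corollary~2.31]{KM98}.
Let $S^\circ$ be the image of $S'$ in $S$, an open neighborhood of $s$.
Over $S^\circ$, the pair $(X,B,\bM)$ is generalized log canonical, so its dlt model is crepant there.

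The non-klt locus of the dlt model is $\lfloor\overline B\rfloor$.
Consequently $\lfloor\overline B'\rfloor$ is the union of the images of $P_1$ and $P_2$ in $\overline X'$.
These images are irreducible and disjoint, so they are both prime divisors.
If two components of $\lfloor\overline B\rfloor$ met over $S^\circ$, then two components of $\lfloor\overline B'\rfloor$ would meet.
Hence $(\overline X,\overline B,\bM)$ is generalized plt over $S^\circ$.

\medskip
\noindent{\bf Step 3.} \emph{Proof of} (2).

Apply Proposition~\ref{prop:product} to $M=\bM_{Y'}$, and let $\bN$ be the b-divisor on $E=P_2$ given by the pull-backs of $N$.
Then $\bM\sim_\qq\pi^*\bN$, and $(\overline X',\overline B',\bM)$ is crepant birational to
\begin{equation}\label{eq:product}
(E\times\pp^1,\ E_0+E_\infty+\pi^*B_E,\ \bM).
\end{equation}
It remains to replace $E$ by a model on which the boundary is effective.

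Let $\mu\colon Y'\to\overline X'$ be the induced morphism.
By Step~2, $\mu(E)$ is a divisor.
Let $T$ be its normalization and $h\colon E\to T$ the induced birational morphism.
As $\overline X$ is $\qq$-factorial, $K_{\overline X'}+\overline B'$ and $\bM_{\overline X'}$ are $\rr$-Cartier.
We have
\[
\mu^*(K_{\overline X'}+\overline B')=K_{Y'}+B_{Y'}-D,\qquad D\coloneqq\mu^*\bM_{\overline X'}-\bM_{Y'},
\]
where $D$ is $\mu$-exceptional, and effective by (B).
By (D), the different $\Delta_T=\Diff_T(\overline B'-\mu(E))$ is effective and
\[
h^*(K_T+\Delta_T)=K_E+B_E-D|_E\le K_E+B_E.
\]
It follows that $h_*B_E\ge\Delta_T\ge0$ and that $(T,\Delta_T)$ is klt.

By (E), there is a small $\qq$-factorialization $T'\to T$.
Let $B_{T'}\ge0$ be the strict transform of $h_*B_E$.
The map $E\dashrightarrow T'$ is a birational contraction over $S'$ and $K_E+B_E+N\sim_{\qq,S'}0$.
So $(T',B_{T'},\bN)$ is crepant birational to $(E,B_E,\bN)$.
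Taking products with $\pp^1$, we see that \eqref{eq:product} is crepant birational to the generalized pair
\[
(T'\times\pp^1,\ T'\times\{0\}+T'\times\{\infty\}+B_{T'}\times\pp^1,\ \bM)/S'.
\]
By Step~2, the two disjoint sections are its only non-klt places, so it is generalized plt.
The projection to $T'$ clearly satisfies condition (a) of Definition~\ref{def:link}.
The divisor in (b) is linearly equivalent to the pull-back of the $\rr$-Cartier divisor $K_{T'}+B_{T'}$.
Condition (c) holds on the model $E\times\pp^1\to E$.
So this is a standard $\pp^1$-link over $T'$, and $T'$ is projective over $S'$.
\end{proof}

\begin{remark}
Step~1 uses only that $-(K_X+B+\bM_X)$ is nef over $S$, and it involves neither a dlt model nor (E).
Taking $\bM=0$, we obtain the bound of two connected components conjectured in \cite[Conjecture~1.1]{HH19}, for projective morphisms, without any result of minimal model theory.
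\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[Bir24]{Bir24}
C.~Birkar, \emph{On connectedness of non-klt loci of singularities of pairs}, J. Differential Geom. \textbf{126} (2024), no.~2, 431--474.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16}
C.~Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[Che43]{Che43}
C.~Chevalley, \emph{On the theory of local rings}, Ann. of Math. (2) \textbf{44} (1943), 690--708.

\bibitem[Das26]{Das26}
S.~Das, \emph{Connectedness principle in the complex analytic setting}, arXiv:2611.34654 (2026).

\bibitem[FS23]{FS23}
S.~Filipazzi and R.~Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma \textbf{11} (2023); arXiv:2010.08018.

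\bibitem[Fuj00]{Fuj00}
O.~Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[Fuj17]{Fuj17}
O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs, vol.~35, Mathematical Society of Japan, 2017.

\bibitem[HH19]{HH19}
C.~D. Hacon and J.~Han, \emph{On a connectedness principle of Shokurov--Koll\'ar type}, Sci. China Math. \textbf{62} (2019), 411--416.

\bibitem[Kol92]{Kol92}
J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

\bibitem[KK10]{KK10}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM98]{KM98}
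J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mor24]{Mor24}
J.~Moraga, \emph{Birational complexity of log Calabi--Yau 3-folds}, arXiv:2405.18516 (2024).

\bibitem[Pro01]{Pro01}
Yu.~G. Prokhorov, \emph{Lectures on complements on log surfaces}, MSJ Memoirs, vol.~10, Mathematical Society of Japan, 2001.

\bibitem[Sho92]{Sho92}
V.~V. Shokurov, \emph{Three-dimensional log perestroikas}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\bibitem[Siu98]{Siu98}
Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\end{thebibliography}

\end{document}
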